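# Functional Partial Least-Squares: The Error at Every Slope and Domination by Principal Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial least squares (PLS) builds its components from the response. It is therefore widely expected to outperform regression on principal components (PCA) when the slope loads on directions of small variance. We show that in the functional linear model with polynomially decaying eigenvalues, this never happens by more than a constant factor. We determine the order of the estimation and prediction errors of optimally stopped PLS at each individual slope. The formula implies that PCA dominates PLS, and that PLS can lose a power of $\log n$, which we find exactly. PCA also dominates in prediction under geometric decay and in every fixed design with a convex spectrum. Over arbitrary fixed designs, PLS can at best square the prediction error of PCA, and this bound is attained.

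## 1 Introduction

The regression of a scalar response on a curve is commonly described by the model
$$Y=\int_0^1\beta(t)X(t)\,dt+\varepsilon. \tag{1}$$
Recovering $\beta$ is an ill-posed problem, and two standard remedies restrict the estimator to a few data-driven components. PCA takes the leading eigenfunctions of the sample covariance; see Hall and Horowitz (2007). PLS constructs the components from the response; see Wold et al. (1984), Preda and Saporta (2005), and Delaigle and Hall (2012).

The usual case for PLS is that supervision should pay when the slope loads on low-variance directions, which PCA reaches last; cf. Jolliffe (1982). PLS fits the sample better than PCA with the same number of components (de Jong, 1993). Babii, Carrasco, and Tsafack (2024), whose paper first circulated as a theoretical comparison of the two methods, state a similar comparison of the regularization biases. In simulations the two methods predict about equally well, and PLS uses fewer components; see Frank and Friedman (1993) and Febrero-Bande et al. (2017).

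Minimax theory cannot settle the matter, because it sees only the hardest slope in a class, whereas the advantage of PLS is supposed to appear at particular slopes. Three questions remain: (1) what is the error of PLS at a given slope; (2) is there a slope at which it is of smaller order than the error of PCA; and (3) how much can PLS lose or gain? This paper addresses all three.

First, for eigenvalues $\lambda_j\asymp j^{-a}$, we prove matching upper and lower bounds for the estimation and prediction errors of PLS at every slope. There is no source condition and no eigengap condition. The bounds cover classical PLS and the variant of Babii et al. The lower bound holds even when the number of components is chosen with knowledge of $\beta$ and of the sample.

Second, we deduce that PCA is never worse than PLS by more than a constant factor. In the other direction, PLS can be worse by $(\log n)^{1/a}$ in prediction and by $(\log n)^{1+1/a}$ in estimation, and by no more.

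Lastly, we study prediction with classical PLS for other spectra. PCA dominates under geometric decay, and with an absolute constant in every fixed design with convex eigenvalues. For arbitrary designs domination fails, and we find the exact order of the largest possible gain.

The closest upper bounds are due to Hucker and Reiß (2025) and Hucker, Reiß, and Stark (2025). They bound the error of interpolated conjugate gradient iterates by that of gradient flow, building on Nemirovskii (1986) and Hanke (1995); see also Blanchard and Krämer (2016). The gradient flow bound is not sharp at individual slopes. We replace it by a comparison with gradient descent under *every* schedule of positive step sizes, which is sharp and applies to the actual iterates.

The closest domination results are those of Dhillon et al. (2013), for ridge regression, and Kim et al. (2026), who show that PCA dominates all monotone spectral filters. PLS lies outside that class, since its shrinkage factors oscillate (Butler and Denham, 2000) and depend on the response. Finocchio and Krivobokova (2023) find advantages of PLS in latent factor models. Lu, Goodhill, and Hu (2026) study its suboptimality among Krylov estimators in proportional dimension. We are not aware of an earlier lower bound for PLS that holds at every slope.

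Section 2 defines the model and the estimators. Section 3 treats polynomial decay, Section 4 treats other spectra, and Section 5 concludes. The Supplementary Material contains the proofs.

## 2 Functional Regression and the Estimators

### 2.1 Functional Linear Regression

We observe $Y_i=\langle\beta,X_i\rangle+\varepsilon_i$, $i\le n$, where $X_i$ and $\beta$ belong to a separable Hilbert space $\mathbb H$. Put
$$K=\mathbf E[X\otimes X],\qquad \hat K=\frac1n\sum_{i=1}^nX_i\otimes X_i,\qquad \hat r=\frac1n\sum_{i=1}^nY_iX_i .$$
Let $\hat\lambda_1\ge\dots\ge\hat\lambda_d>0$ be the non-zero eigenvalues of $\hat K$, with eigenvectors $\hat v_j$. For $s\in\{0,1/2\}$ define
$$L_s(b)=\|K^s(b-\beta)\|^2,\qquad \hat L_s(b)=\|\hat K^s(b-\beta)\|^2 .$$
Thus $L_0=\hat L_0$ is the estimation error, $L_{1/2}$ is the out-of-sample prediction error, and $\hat L_{1/2}$ is the in-sample prediction error.

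### 2.2 PLS and PCA estimators

The PCA estimator with $k$ components is $\hat\beta_k^{\rm PCA}=\sum_{j\le k}\hat\lambda_j^{-1}\langle\hat r,\hat v_j\rangle\hat v_j$, for $0\le k\le d$.

The PLS estimator $\hat\beta_m$ minimizes a criterion over $\mathrm{span}\{\hat r,\hat K\hat r,\dots,\hat K^{m-1}\hat r\}$. We index the two versions by $q$. Classical PLS ($q=0$) minimizes $\sum_i(Y_i-\langle X_i,b\rangle)^2$. The variant of Babii et al. ($q=1$) minimizes $\|\hat r-\hat Kb\|^2$.

Let $\mathcal P$ be the set of functions
$$P(\lambda)=e^{-\eta_0\lambda}\prod_{i=1}^l(1-\eta_i\lambda),\qquad l\ge0,\quad \eta_i\ge0,$$
and put
$$\rho(P)=|P'(0)|=\sum_{i\ge0}\eta_i,\qquad \hat\beta_P=\sum_{j\le d}\frac{1-P(\hat\lambda_j)}{\hat\lambda_j}\langle\hat r,\hat v_j\rangle\hat v_j .$$
Then $\hat\beta_P$ is gradient descent on the least-squares criterion, started at zero, with step sizes $\eta_1,\dots,\eta_l$ and a stretch of gradient flow of length $\eta_0$. We call $\rho(P)$ the *total step*.

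It is classical that $\hat\beta_m=\hat\beta_{\hat Q_m}$, where $\hat Q_m$ is the orthogonal polynomial of degree $m$, normalized by $\hat Q_m(0)=1$, for the measure
$$\omega=\sum_{j\le d}\hat\lambda_j^{\,q}\langle\hat r,\hat v_j\rangle^2\delta_{\hat\lambda_j};$$
see Hanke (1995, Chapter 2). Here $0\le m\le n_*$, and $n_*$ is the number of atoms of $\omega$. The zeros of $\hat Q_m$ are positive, so $\hat Q_m\in\mathcal P$. We write $\hat\rho_m=\rho(\hat Q_m)$.

## 3 The Error at a Given Slope

### 3.1 Matching Upper and Lower Bounds

**Assumption 1.** The pairs $(X_i,\varepsilon_i)$ are i.i.d., and $\varepsilon\sim N(0,\sigma^2)$ is independent of $X$, with $\sigma>0$. Moreover, $X=\sum_j\sqrt{\lambda_j}U_jv_j$, where $(v_j)$ is an orthonormal basis, $\lambda_1\ge\lambda_2\ge\dots>0$ are summable, and the $U_j$ are independent and uniformly sub-Gaussian with mean zero and variance one.

**Assumption 2.** $\lambda_j\asymp j^{-a}$ for some $a>1$.

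Assumption 1 covers Gaussian processes. Assumption 2 allows repeated eigenvalues. Put $\gamma=1-2s+1/a$ and
$$\mathcal R_s^{\rm PLS}(\beta)=\inf_{\rho\ge1}\Big\{B_s(\rho)+\frac{\sigma^2\rho^\gamma}{n}\Big\},\qquad B_s(\rho)=\inf_{P\in\mathcal P:\ \rho(P)\le\rho}\|K^sP(K)\beta\|^2 .$$
The term $B_s(\rho)$ is the smallest error that noiseless gradient descent can reach with total step $\rho$.

We write $Z_n\asymp_Pz_n$ if, for all $\delta,R>0$, there are $C$ and $n_0$ such that $\Pr(z_n/C\le Z_n\le Cz_n)\ge1-\delta$ whenever $n\ge n_0$ and $\|\beta\|\le R$.

**Theorem 1.** Suppose that Assumptions 1 and 2 hold. For $q\in\{0,1\}$ and $s\in\{0,1/2\}$,
$$\min_{0\le m\le n_*}L_s(\hat\beta_m)+\frac{\sigma^2}n\ \asymp_P\ \mathcal R_s^{\rm PLS}(\beta).$$

The upper bound comes from an inequality that holds for every sample. Let $\xi_j=\langle\hat r-\hat K\beta,\hat v_j\rangle/\hat\lambda_j^{1/2}$.

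**Proposition 1.** Let $\rho>0$ and $\hat m=\max\{m\le n_*:\hat\rho_m\le60\rho\}$. There is an absolute constant $C$ such that, for every $P\in\mathcal P$ with $\rho(P)\le\rho$,
$$\hat L_s(\hat\beta_{\hat m})\le C\Big\{\|\hat K^sP(\hat K)\beta\|^2+\rho^{1-2s}\sum_{j\le d}\min(1,\rho\hat\lambda_j)\,\xi_j^2\Big\}.$$

The degree of $P$ is unrestricted and may be far larger than $\hat m$. The choice $P(\lambda)=e^{-\rho\lambda}$ gives a gradient flow bound of the type proved by Hucker and Reiß (2025).

**Remark 1.** The lower bound in Theorem 1 is proved simultaneously for all $\hat\beta_P$ with $\rho(P)\le cn^a$. Hence no such schedule of step sizes improves on PLS by more than a constant, even if it depends on the sample and on $\beta$.

**Remark 2.** Let $\beta_m$ be the population PLS approximation, with residual polynomial $Q_m$. The proof of Proposition 1 also applies to $K$ with zero noise. Therefore
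$$\mathcal R_s^{\rm PLS}(\beta)\asymp\inf_m\Big\{\|K^s(\beta_m-\beta)\|^2+\frac{\sigma^2}{n}\max(1,|Q_m'(0)|)^\gamma\Big\}.$$
The stochastic cost is governed by $|Q'_m(0)|$ and not by $m$. This is why a comparison of biases at equal numbers of components does not rank the two methods.

### 3.2 Comparison to PCA

Put
$$\mathcal R_s^{\rm PCA}(\beta)=\inf_{\rho\ge1}\Big\{\bar B_s(\rho)+\frac{\sigma^2\rho^\gamma}n\Big\},\qquad \bar B_s(\rho)=\sum_{j:\ \lambda_j\le1/\rho}\lambda_j^{2s}\langle\beta,v_j\rangle^2 .$$

**Theorem 2.** Suppose that Assumptions 1 and 2 hold, and let $s\in\{0,1/2\}$.

(i) $\min_kL_s(\hat\beta_k^{\rm PCA})+\sigma^2/n\asymp_P\mathcal R_s^{\rm PCA}(\beta)$.

(ii) For every $R$ there is $C$ such that, for all $n\ge3$ and $\|\beta\|\le R$,
$$C^{-1}\mathcal R_s^{\rm PCA}(\beta)\le\mathcal R_s^{\rm PLS}(\beta)\le C(\log n)^\gamma\,\mathcal R_s^{\rm PCA}(\beta).$$

(iii) If also $\lambda_j-\lambda_{j+1}\ge cj^{-a-1}$ for some $c>0$, then at the fixed slope $\beta=\sum_je^{-j}v_j$,
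$$\mathcal R_s^{\rm PCA}(\beta)\asymp\frac{(\log n)^{a\gamma}}n,\qquad \mathcal R_s^{\rm PLS}(\beta)\asymp\frac{(\log n)^{(a+1)\gamma}}n .$$

Theorems 1 and 2 show that PCA dominates PLS at every slope, and that the domination is strict.

**Remark 3.** Take the slope that seems most favorable to PLS, a single low-variance direction $\beta=v_J$. Population PLS needs one component, while PCA needs $J$. Nevertheless, both prediction errors are of order $\min(\lambda_J,J/n)+1/n$. To reach $v_J$, PLS needs a total step of order $1/\lambda_J$. It then fits the noise in the roughly $J$ directions whose variance is comparable to $\lambda_J$.

**Remark 4.** The oracle is not essential on the PCA side. With $\sigma$ known, Mallows' criterion attains the best in-sample prediction risk of PCA up to a constant factor and a term of order $\sigma^2/n$; see Birgé and Massart (2001).

## 4 Other Spectra

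In this section $q=0$. We write $\mathbf E_\varepsilon$ for expectation over i.i.d. $N(0,\sigma^2)$ errors with the regressors held fixed.

### 4.1 Convex and Geometric Decay

**Assumption 3.** For some integer $A\ge1$, we have $\hat\lambda_j-\hat\lambda_{j+1}\le A(\hat\lambda_i-\hat\lambda_{i+A})$ whenever $i+A\le j<d$.

Every convex sequence satisfies Assumption 3 with $A=1$, whatever its rate of decay. Bounded multiplicities are also allowed.

**Theorem 3.** For every fixed design satisfying Assumption 3, and for all $\beta$, $\sigma$ and $n$,
$$\min_k\mathbf E_\varepsilon\hat L_{1/2}(\hat\beta_k^{\rm PCA})\le C_A\Big\{\mathbf E_\varepsilon\min_m\hat L_{1/2}(\hat\beta_m)+\frac{\sigma^2}n\Big\},$$
where $C_A$ depends only on $A$.

The same argument gives an out-of-sample result for random curves with geometrically decaying eigenvalues.

**Theorem 4.** Suppose that Assumption 1 holds and $\lambda_j\asymp\vartheta^j$ for some $\vartheta\in(0,1)$. For every $R$ there are $c,C>0$ such that, with probability at least $1-Ce^{-cn}$ over the regressors, all $\beta$ with $\|\beta\|\le R$ satisfy
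$$\min_k\mathbf E_\varepsilon L_{1/2}(\hat\beta_k^{\rm PCA})\le C\Big\{\mathbf E_\varepsilon\min_mL_{1/2}(\hat\beta_m)+\frac{\sigma^2}n\Big\}.$$

### 4.2 Arbitrary Designs

Some condition on the spectrum is needed. The next result quantifies what is possible without one.

**Theorem 5.** (i) There is an absolute constant $C$ such that, for every fixed design and every $\beta$,
$$\Big(\min_k\mathbf E_\varepsilon\hat L_{1/2}(\hat\beta_k^{\rm PCA})\Big)^2\le C\big(\sigma^2+\|\hat K^{1/2}\beta\|^2\big)\Big\{\mathbf E_\varepsilon\min_m\hat L_{1/2}(\hat\beta_m)+\frac{\sigma^2}n\Big\}.$$

(ii) For $\sqrt n\le N\le n-2$, there are a design and a slope with $\|\hat K^{1/2}\beta\|^2=2\sigma^2$ such that
$$\min_k\mathbf E_\varepsilon\hat L_{1/2}(\hat\beta_k^{\rm PCA})=\sigma^2\frac{N+2}n,\qquad \mathbf E_\varepsilon\min_m\hat L_{1/2}(\hat\beta_m)\le C\sigma^2\Big(\frac Nn\Big)^2 .$$

In the example, the signal lies at the eigenvalues $1$ and $2$, and $N$ irrelevant directions share the eigenvalue $3$. The polynomial $(1-\lambda)(1-\lambda/2)$ happens to equal one at $3$, so PLS leaves those directions unfitted. Assumption 3 prevents such coincidences from affecting most of the leading directions.

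## 5 Conclusions

Under polynomial decay, the error of PLS at a given slope has the order of the best gradient descent schedule for that slope. It is never of smaller order than the error of PCA, and it can be larger by a logarithmic factor. The advantages of PLS in this setting are therefore confined to parsimony, computation, and constant factors. We have not optimized the constants, and our lower bounds use Gaussian errors. Whether Theorems 3 and 4 extend to the estimation error, or to $q=1$, is left open.

## References

Babii, A., M. Carrasco, and I. Tsafack (2024). Functional partial least-squares: Adaptive estimation and inference. arXiv:2402.11134.

Birgé, L. and P. Massart (2001). Gaussian model selection. *J. Eur. Math. Soc.* 3, 203–268.

Blanchard, G. and N. Krämer (2016). Convergence rates of kernel conjugate gradient for random design regression. *Anal. Appl.* 14, 763–794.

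Butler, N. and M. Denham (2000). The peculiar shrinkage properties of partial least squares regression. *J. R. Stat. Soc. B* 62, 585–593.

de Jong, S. (1993). PLS fits closer than PCR. *J. Chemometrics* 7, 551–557.

de Jong, S. (1995). PLS shrinks. *J. Chemometrics* 9, 323–326.

Delaigle, A. and P. Hall (2012). Methodology and theory for partial least squares applied to functional data. *Ann. Statist.* 40, 322–352.

Dhillon, P., D. Foster, S. Kakade, and L. Ungar (2013). A risk comparison of ordinary least squares vs ridge regression. *J. Mach. Learn. Res.* 14, 1505–1511.

Febrero-Bande, M., P. Galeano, and W. González-Manteiga (2017). Functional principal component regression and functional partial least-squares regression: An overview and a comparative study. *Int. Stat. Rev.* 85, 61–83.

Finocchio, G. and T. Krivobokova (2023). An extended latent factor framework for ill-posed linear regression. arXiv:2307.08377.

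Fong, D. and M. Saunders (2012). CG versus MINRES: An empirical comparison. *SQU J. Sci.* 17, 44–62.

Frank, I. and J. Friedman (1993). A statistical view of some chemometrics regression tools. *Technometrics* 35, 109–135.

Hall, P. and J. Horowitz (2007). Methodology and convergence rates for functional linear regression. *Ann. Statist.* 35, 70–91.

Hanke, M. (1995). *Conjugate Gradient Type Methods for Ill-Posed Problems.* Longman.

Hucker, L. and M. Reiß (2025). Early stopping for conjugate gradients in statistical inverse problems. arXiv:2406.15001.

Hucker, L., M. Reiß, and T. Stark (2025). Comparing regularisation paths of (conjugate) gradient estimators in ridge regression. arXiv:2503.05542.

Jolliffe, I. (1982). A note on the use of principal components in regression. *Appl. Statist.* 31, 300–303.

Kim, J., H. Fu, P. Bartlett, J. D. Lee, and J. Wu (2026). Principal component regression dominates all monotone spectral filters for linear regression. arXiv:2609.39440.

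Koltchinskii, V. and K. Lounici (2017). Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* 23, 110–133.

Lu, T., G. Goodhill, and H. Hu (2026). Optimal spectral shrinkage via Krylov approximation. arXiv:2611.02122.

Nemirovskii, A. (1986). On regularizing properties of the conjugate gradient method for ill-posed problems. *Zh. Vychisl. Mat. Mat. Fiz.* 26, 332–347.

Preda, C. and G. Saporta (2005). PLS regression on a stochastic process. *Comput. Statist. Data Anal.* 48, 149–158.

Szegő, G. (1975). *Orthogonal Polynomials*, 4th ed. American Mathematical Society.

Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing*, 210–268. Cambridge University Press.

Wold, S., A. Ruhe, H. Wold, and W. Dunn (1984). The collinearity problem in linear regression. *SIAM J. Sci. Stat. Comput.* 5, 735–743.

---

# Supplementary Material

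## S.1 Notation and Preliminary Results

**Notation.** Constants $c,C>0$ may change from line to line. Let $\mathbb V=\mathrm{span}\{X_1,\dots,X_n\}$, and let $\beta_{\mathbb V}$ be the projection of $\beta$ on $\mathbb V$. For $j\le d$ put
$$f_j=\hat\lambda_j^{1/2}\langle\beta,\hat v_j\rangle,\qquad y_j=f_j+\xi_j,\qquad P_j=P(\hat\lambda_j).$$
Then $\omega=\sum_j\hat\lambda_j^{1+q}y_j^2\delta_{\hat\lambda_j}$. With Gaussian errors, the $\xi_j$ are i.i.d. $N(0,\sigma^2/n)$ given the design. We have
$$\hat L_s(\hat\beta_P)=\sum_{j\le d}\hat\lambda_j^{2s-1}e_j^2+\mathbf 1_{s=0}\|\beta-\beta_{\mathbb V}\|^2,\qquad e_j=(1-P_j)\xi_j-P_jf_j .$$
Equivalently, $e_j=\xi_j-P_jy_j=(1-P_j)y_j-f_j$. In particular,
$$0\le P_j\le1\ \text{ and }\ \xi_jf_j\le0\quad\Longrightarrow\quad|e_j|=(1-P_j)|\xi_j|+P_j|f_j|. \tag{S.1}$$

Let $P\in\mathcal P$ and $\rho=\rho(P)$. The first zero of $P$, if there is one, is at least $1/\rho$. Up to that zero,
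$$\max(0,1-\rho\lambda)\le P(\lambda)\le e^{-\rho\lambda}; \tag{S.2}$$
cf. Hucker and Reiß (2025). For all $\lambda\ge0$, expanding the product gives
$$|1-P(\lambda)|\le e^{\rho\lambda}-1,\qquad|P'(\lambda)|\le\rho e^{\rho\lambda}. \tag{S.3}$$

We use standard facts about orthogonal polynomials (Szegő, 1975, Chapter III). The zeros of $\hat Q_m$ are simple and interlace with those of $\hat Q_{m+1}$. The closed interval between two consecutive zeros contains an eigenvalue. At least $m$ eigenvalues are no smaller than the first zero. Finally, $\hat Q_{n_*}$ vanishes on the support of $\omega$.

The first lemma is the key to the upper bound.

**Lemma S.1.** Let $P,Q\in\mathcal P$, where $Q$ is a polynomial and $\rho(Q)>9\rho(P)$. There is a polynomial $T\in\mathcal P$ with $\deg T\le\deg Q$ and
$$|T|\le\max\{|P|,\tfrac23|Q|\}\quad\text{on }[0,\infty).$$

*Proof.* Write $Q=\prod_i(1-\tau_i\lambda)$ and $P=e^{-\eta_0\lambda}\prod_{i\ge1}(1-\eta_i\lambda)$. Put
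$$\psi_Q(x)=\sum_i\min(1,\tau_ix),\qquad\psi_P(x)=3\eta_0x+\sum_{i\ge1}\min(1,3\eta_ix),\qquad g=\psi_Q-3\psi_P .$$
The function $g$ is piecewise linear and positive for small $x>0$. If it has no positive zero, letting $x\to\infty$ shows that $\eta_0=0$ and $\deg P\le\deg Q$. We then take $T=P$.

Otherwise, rescale $\lambda$ so that the first positive zero of $g$ is $1$. Let $I=\{i:\tau_i>1\}$ and $J=\{i\ge1:3\eta_i>1\}$. Since $g(1)=0$ and $g>0$ on $(0,1)$,
$$0<g(1)-g'(1-)=|I|-3|J|,\qquad 0<\int_0^1\frac{g(x)}x\,dx=\sum_{I}\log\tau_i-3\sum_{J}\log(3\eta_i).$$
Hence $|I|\ge3|J|+1$ and $\prod_I\tau_i\ge\prod_J(3\eta_i)$. Define
$$T(\lambda)=\prod_{i\notin I}(1-\tau_i\lambda)\cdot\prod_{i\in J}(1-\eta_i\lambda)\cdot\Big(1-\frac{2\lambda}3\Big)^{|I|-|J|}.$$

Let $\lambda\le3/2$. We have $|1-u|\le e^{-u/3}$ on $[0,3/2]$ and $|I|-|J|\ge2|I|/3$. So the first and third factors of $T$ together are at most $e^{-\lambda\psi_Q(1)/3}=e^{-\lambda\psi_P(1)}$ in absolute value. Since $1-u\ge e^{-2u}$ on $[0,1/2]$, the factors of $P$ outside $J$, including the exponential, have product at least $e^{-2\lambda\psi_P(1)/3}$. Thus $|T|\le|P|$.

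Let $\lambda\ge3/2$. For $i\in I$ and $l\in J$,
$$|1-\tau_i\lambda|\ge\tau_i(\lambda-1),\qquad|1-\eta_l\lambda|\le3\eta_l\cdot2(\lambda-1),\qquad|1-2\lambda/3|\le\tfrac23(\lambda-1).$$
Hence $|T|\le2^{|J|}(2/3)^{|I|-|J|}|Q|\le\frac23(8/9)^{|J|}|Q|$. ∎

The next fact is known; see de Jong (1995) and Fong and Saunders (2012). We include a proof covering both values of $q$.

**Lemma S.2.** $\|\hat\beta_m\|$ is non-decreasing in $m$.

*Proof.* Let $V_m=\int\hat Q_m^2\lambda^{-1}d\omega$, which is non-increasing in $m$. For $l\le m$, orthogonality gives $\int\hat Q_l\hat Q_m\lambda^{-1}d\omega=V_m$. So $D_m=(\hat Q_m-\hat Q_{m+1})/\lambda$ satisfies $\int D_m\hat Q_l\,d\omega=V_m-V_{m+1}\ge0$ for $l\le m$. It is therefore a non-negative combination of $\hat Q_0,\dots,\hat Q_m$. Since $\int\hat Q_l\hat Q_m\lambda^{-q}d\omega\ge0$ for all $l,m$, the increments $\hat\beta_{m+1}-\hat\beta_m=D_m(\hat K)\hat r$ have non-negative inner products. ∎

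The next two lemmas connect the sample to the population.

**Lemma S.3.** Suppose that Assumption 1 holds, with $\lambda_j\asymp j^{-a}$ for some $a>1$, or $\lambda_j\asymp\vartheta^j$. Let $\alpha_n=\lambda_{\lceil c_0n\rceil}$ with $c_0>0$ small. With probability at least $1-Ce^{-cn}$, the following hold for all $b\in\mathbb V$ and all $\beta$.

(i) $K\preceq2\hat K+\alpha_n$ and $\hat K\preceq2K+\alpha_n$.

(ii) $\hat L_{1/2}(b)\le C\{L_{1/2}(b)+\alpha_n\|\beta\|^2\}$.

(iii) Under Assumption 2, $d=n$, $\hat\lambda_j\asymp j^{-a}$ for $j\le n$, and $L_{1/2}(b)\le C\{\hat L_{1/2}(b)+\alpha_n\|\beta\|^2\}$.

*Proof.* We use Koltchinskii and Lounici (2017, Theorem 9). For centered sub-Gaussian vectors with trace-class covariance $\Sigma$, $\|\Sigma\|\le1$, and for $t\ge1$, it gives
$$\|\hat\Sigma-\Sigma\|\le C\max(u^{1/2},u),\qquad u=(\mathrm{tr}\,\Sigma+t)/n,$$
with probability at least $1-e^{-t}$. Under either decay, $\mathrm{tr}\,K(K+\lambda_j)^{-1}\le Cj$. Applying the bound to $(K+\alpha_n)^{-1/2}X$ with $t=cn$ gives (i). For $N=C_1n$, applying it to $(K+\lambda_N)^{-1/2}X$ gives $\hat K\preceq C(K+\lambda_N)$.

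Let $U$ be the $N\times n$ matrix of the first $N$ scores. Its rows are independent, isotropic and sub-Gaussian. By Vershynin (2012, Theorem 5.39), its least singular value is at least $\sqrt N-C\sqrt n-t$ with probability at least $1-2e^{-ct^2}$. For a large integer $C_1$, it is thus at least $\sqrt n$ with the required probability. So, for $b=\sum_iz_iX_i$,
$$\|b\|^2\ge n\lambda_N\|z\|^2,\qquad\|K^{1/2}b\|^2\ge n\lambda_N^2\|z\|^2 .$$
The first bound gives $d=n$ and $\hat\lambda_n\ge\lambda_N$.

Let $\Pi$ be the projection on $\{v_j:j>N\}$. Then $\|\Pi b\|^2\le n\|\Pi\hat K\Pi\|\|z\|^2\le Cn\lambda_N\|z\|^2$. Hence $\lambda_N\|b\|^2\le C\|K^{1/2}b\|^2$, and so $\|\hat K^{1/2}b\|^2\le C\|K^{1/2}b\|^2$ on $\mathbb V$.

Under Assumption 2, $\alpha_n\le C\lambda_N\le C\hat\lambda_n$. Then (i) gives the reverse inequality on $\mathbb V$, and it gives $\hat\lambda_j\asymp\lambda_j$ by the min-max principle.

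Finally, $\hat K(\beta-\beta_{\mathbb V})=0$, so (i) yields $\|K^{1/2}(\beta-\beta_{\mathbb V})\|^2\le\alpha_n\|\beta\|^2$. Apply the two norm comparisons to $b-\beta_{\mathbb V}$. ∎

Let $\Phi$ be the set of Lipschitz functions on $[0,\infty)$ with $|\phi|\le1$ and $(1+x)^2|\phi'(x)|\le9$. By (S.3), it contains $x\mapsto P(x/\rho)e^{-2x}$ whenever $\rho(P)\le\rho$.

**Lemma S.4.** Suppose that Assumptions 1 and 2 hold, $\|\beta\|\le R$, and $\delta>0$. There is $C$ such that, for each fixed $\rho\ge1$ and large $n$, with probability at least $1-\delta$,
$$C^{-1}\le\frac{\|\hat K^s\phi(\rho\hat K)\beta\|^2+\rho^\gamma/n}{\|K^s\phi(\rho K)\beta\|^2+\rho^\gamma/n}\le C\quad\text{for all }\phi\in\Phi,$$
and
$$\rho^{1-2s}\sum_j\min(1,\rho\hat\lambda_j)\xi_j^2\le C\rho^\gamma/n. \tag{S.4}$$

*Proof.* For $\phi\in\Phi$ we have $(1+x)|\phi(x)-\phi(x')|\le9|x-x'|/(1+x')$. Comparing matrix entries in complete eigenbases of $\hat K$ and $K$, as in the usual Hilbert–Schmidt Lipschitz estimate, gives
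$$\|(I+\rho\hat K)\{\phi(\rho\hat K)-\phi(\rho K)\}\|_{\rm HS}\le9\|\rho(\hat K-K)(I+\rho K)^{-1}\|_{\rm HS}.$$
The second moment of the right side is at most
$$C\rho^2n^{-1}\,\mathrm{tr}(K)\,\mathrm{tr}\{K(I+\rho K)^{-2}\}\le C\rho^{1+1/a}/n .$$
By Markov's inequality, $\|\hat K^s\{\phi(\rho\hat K)-\phi(\rho K)\}\beta\|^2\le C\rho^\gamma/n$ for all $\phi\in\Phi$. Lemma S.3(i), with $\alpha_n\le C/n$, compares $\|\hat K^s\phi(\rho K)\beta\|$ with $\|K^s\phi(\rho K)\beta\|$. This proves the first claim. The second follows from Lemma S.3(iii) and Markov's inequality. ∎

The last two lemmas concern a fixed design and $q=0$. In them, and in the proofs of Theorems 3–5, we divide $f,\xi,y,e$ by $\sigma/\sqrt n$, so that the $\xi_j$ are standard normal. Let $e^{(m)}$ be the error vector of $\hat\beta_m$.

The first lemma shows that PLS cannot remove the noise from coordinates that carry signal.

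**Lemma S.5.** For each $\delta_0\in(0,1]$ there is $c>0$ with the following property. For every design, every $m\le n_*$, and every set $S$ of indices on which $|f_j|\ge\delta_0$,
$$\Pr(\|e^{(m)}\|^2\le c|S|)\le2e^{-c|S|}.$$

*Proof.* Let $Q$ and $Q'$ be the residual polynomials of degree $m$ for two data vectors $y$ and $y'$. Since $(Q-Q')/\lambda$ has degree less than $m$, orthogonality gives $\sum Q_j^2y_j^2=\sum Q_jQ_j'y_j^2$, and likewise for $y'$. Therefore
$$\sum_j(Q_jy_j-Q_j'y_j')^2=\sum_jQ_jQ_j'(y_j-y_j')^2 . \tag{S.5}$$

By changing signs, we may assume that $f_j\ge\delta_0$ on $S$. Let $S'=\{j\in S:0\le\xi_j\le1\}$ and $p=|S'|$. Except with probability $e^{-c|S|}$, we have $p\ge|S|/4$. Condition on such a set $S'$ and on the $\xi_j$ outside it. The remaining vector has density at most $2^p$ on $[0,1]^p$.

Take two values $\xi,\xi'$ of this vector whose errors satisfy $\|e\|^2,\|e'\|^2\le\epsilon|S|$, where $\epsilon\le1$. On $S'$ we have $Q_j=(\xi_j-e_j)/y_j$, $y_j\ge\delta_0$, and $0\le\xi_j/y_j\le1/(1+\delta_0)$. Also $|\xi_j-\xi_j'|\le1$. So the right side of (S.5) is at most
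$$(1+\delta_0)^{-2}\|\xi-\xi'\|^2+3\delta_0^{-2}\sqrt\epsilon\,|S| .$$
Since $Q_jy_j=\xi_j-e_j$, the left side is at least $\|\xi-\xi'\|^2-4\sqrt\epsilon\,|S|$. Hence $\|\xi-\xi'\|^2\le C\sqrt\epsilon\,p$, with $C$ depending on $\delta_0$.

The set of such $\xi$ therefore lies in a ball of volume at most $(C\sqrt\epsilon)^{p/2}$. Its conditional probability is at most $e^{-p}$ when $\epsilon$ is small. ∎

For $m\ge1$, let $h_m$ be the number of eigenvalues exceeding the smallest solution of $\hat Q_m(\lambda)=1/2$. Put $h_0=0$. Then $m\le h_m$, and $1/2\le\hat Q_m(\hat\lambda_j)\le1$ for $j>h_m$.

**Lemma S.6.** Let $\epsilon=(32A^2)^{-2}$ and $k\le h_m$. Suppose that either

(a) $k=h_m$ and Assumption 3 holds; or

(b) $\hat\lambda_{j+A}\le\hat\lambda_j/2$ whenever $j+A\le k$.

Then at least $k/(4A+1)-1$ indices $j\le k$ satisfy $|1-\hat Q_m(\hat\lambda_j)|\ge\epsilon/2$.

*Proof.* Let $\theta_1<\dots<\theta_m$ be the zeros of $Q=\hat Q_m$, and put $\theta_{m+1}=\infty$. Call $j\le k$ *inactive* if $e^{-\epsilon}\le Q_j\le e^\epsilon$, and *active* otherwise. Active indices satisfy the stated inequality.

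Inactive eigenvalues lie in the intervals $(\theta_{2i},\theta_{2i+1})$, which we call lobes. Directly below each lobe is the interval $[\theta_{2i-1},\theta_{2i}]$. It contains an eigenvalue, and $Q\le0$ on it.

On a lobe with left endpoint $\theta$, we have $(\log Q)''\le-(\lambda-\theta)^{-2}$. So the set $\{|\log Q|\le\epsilon\}$ meets the lobe in at most two intervals. Suppose that one of them contains $p$ inactive eigenvalues, the smallest being $z_-$ and the largest $z_+$. Comparing $\log Q$ at the midpoint and at the endpoints gives $(z_+-z_-)^2\le16\epsilon(z_+-\theta)^2$. Consequently
$$z_+-z_-\le(z_--\theta)/(4A^2). \tag{S.6}$$

In case (a), let $N$ be the number of eigenvalues in the lobe, and let $l=\lfloor(p-1)/A\rfloor$. If $l\ge1$, one of the differences $\hat\lambda_i-\hat\lambda_{i+A}$ within $[z_-,z_+]$ is at most $(z_+-z_-)/l$. By Assumption 3 and (S.6), every gap below $z_-$ is then at most $(z_--\theta)/(4Al)$. Since some eigenvalue is at most $\theta$, we get $N\ge4Al\ge4(p-A)$.

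Thus $p\le A+N/4$, also when $l=0$. The lobe contains at most $\min(N,2A+N/2)$ inactive eigenvalues. In the union of the lobe and the interval below it, the active fraction is therefore at least $1/(4A+1)$. Summing over lobes proves the claim.

In case (b), (S.6) gives $z_+<2z_-$, so each lobe contains at most $2A$ inactive eigenvalues. Any two lobes that contain inactive eigenvalues are separated by an active one. If $u$ indices are active, then $k\le u+2A(u+1)$, which proves the claim. ∎

## S.2 Proofs of Main Results

**Proof of Proposition 1.** Put
$$Q=\hat Q_{\hat m},\qquad P^\flat(\lambda)=P(\lambda)e^{-2\rho\lambda},\qquad\alpha=\frac1{240\rho},\qquad E(G)=\int\frac{G^2}{\lambda+\alpha}\,d\omega .$$
Then $\rho(P^\flat)\le3\rho$, and $|P^\flat|\le e^{-\rho\lambda}$ by (S.3).

Let $T\in\mathcal P$ be a polynomial of degree at most $\hat m$, and let $t=Q(-\alpha)/T(-\alpha)\le e^{1/4}$. The polynomial $(tT-Q)/(\lambda+\alpha)$ has degree less than $\hat m$. By orthogonality,
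$$E(Q)\le E(tT)\le e^{1/2}E(T). \tag{S.7}$$

We claim that $E(Q)\le CE(P^\flat)$. There are three cases.

*Case 1: $\hat m=n_*$.* Then $E(Q)=0$.

*Case 2: $\hat\rho_{\hat m}\ge30\rho$.* Lemma S.1 and (S.7) give $E(Q)\le e^{1/2}\{E(P^\flat)+\frac49E(Q)\}$. The claim follows because $\frac49e^{1/2}<1$.

*Case 3: $\hat\rho_{\hat m}<30\rho$ and $\hat\rho_{\hat m+1}>60\rho$.* Let $\theta$ be the smallest zero of $\hat Q_{\hat m+1}$. Interlacing gives $\hat\rho_{\hat m+1}\le\hat\rho_{\hat m}+1/\theta$, so $\theta<1/(30\rho)$. The polynomial $W=\hat Q_{\hat m+1}/(1-\lambda/\theta)$ belongs to $\mathcal P$, has degree $\hat m$, and satisfies $|W|\le1$ on $[0,2\theta]$. Orthogonality gives $\int(\lambda-\theta)W^2d\omega=0$. Hence $\int_{\lambda>2\theta}W^2d\omega\le\omega[0,\theta]$, and
$$E(W)\le2\alpha^{-1}\omega[0,2\theta].$$
On $[0,2\theta]$ we have $P^\flat\ge4/5$ and $\lambda+\alpha\le17\alpha$. So $E(W)\le CE(P^\flat)$, and (S.7) with $T=W$ proves the claim.

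We now bound the error of $\hat\beta_{\hat m}$. For $\hat\lambda_j\le\alpha$, (S.2) gives $|e_j|\le|f_j|+60\rho\hat\lambda_j|\xi_j|$ and $P_j\ge1/2$. These indices, and the term $\|\beta-\beta_{\mathbb V}\|^2$ when $s=0$, contribute at most the stated bound.

For $\hat\lambda_j>\alpha$, we use $e_j=\xi_j-Q_jy_j$ to obtain
$$\sum_{\hat\lambda_j>\alpha}\hat\lambda_j^{2s-1}e_j^2\le C\rho^{1-2s}\Big\{\sum_{\hat\lambda_j>\alpha}\xi_j^2+\rho^qE(Q)\Big\}.$$
By the claim and the exponential factor in $P^\flat$,
$$\rho^qE(Q)\le C\sum_j(\rho\hat\lambda_j)^q\min(1,\rho\hat\lambda_j)(P^\flat_j)^2(f_j^2+\xi_j^2)\le C\sum_j\big\{(\rho\hat\lambda_j)^{2s-1}P_j^2f_j^2+\min(1,\rho\hat\lambda_j)\xi_j^2\big\}.$$
Combining the bounds gives the result. ∎

**Proof of Theorem 1.** Write $\mathcal R=\mathcal R_s^{\rm PLS}(\beta)$. Constants may depend on $\delta$, $R$, $\sigma$ and the assumptions. Note that $\sigma^2/n\le\mathcal R\le C$. We work on the event of Lemma S.3. There $L_s(b)+1/n\asymp\hat L_s(b)+1/n$ on $\mathbb V$, so it suffices to study $\hat L_s$.

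*Upper bound.* Choose deterministic $\rho\ge1$ and $P$ that attain $\mathcal R$ up to a factor of two. Apply Proposition 1 to $P(\lambda)e^{-2\rho\lambda}$, with $3\rho$ in place of $\rho$. By Lemma S.4,
$$\hat L_s(\hat\beta_{\hat m})\le C\{\|K^sP(K)\beta\|^2+\rho^\gamma/n\}\le C\mathcal R .$$

*Lower bound, step 1: the noise.* Consider the blocks $I=\{2^l,\dots,2^{l+1}-1\}\subset\{1,\dots,n\}$ of size at least $k_0$. By Chebyshev's inequality and a union bound, with probability at least $1-C/k_0$, all of them satisfy
$$\min\Big\{\sum_{I}\xi_j^2\mathbf 1_{\xi_jf_j\le0},\ \sum_I\xi_j^2\mathbf 1_{\xi_jf_j\ge0}\Big\}\ge\frac{\sigma^2|I|}{4n}. \tag{S.8}$$
Fix $k_0$ large. By Lemma S.3(iii), there are a constant $\rho_0$ and a level $\bar\rho=cn^a$ with the following property. For each $\rho\in[\rho_0,\bar\rho]$, one of these blocks, $I_\rho$, has size of order $\rho^{1/a}$ and satisfies $c/\rho\le\hat\lambda_j\le1/\rho$ for $j\in I_\rho$.

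If $\rho(P)=\rho$, then (S.2) gives $0\le P_j\le e^{-c}$ on $I_\rho$. By (S.1) and (S.8),
$$\hat L_s(\hat\beta_P)+1/n\ge c\,\rho(P)^\gamma/n\quad\text{for all }P\in\mathcal P\text{ with }\rho(P)\le\bar\rho. \tag{S.9}$$
The term $1/n$ covers the range $\rho(P)<\rho_0$.

*Step 2: the bias.* Fix a deterministic $\rho_*\ge1$. For any $P$ with $\rho(P)\le\rho_*$, put $P^\flat=Pe^{-2\rho_*\lambda}$. Since $P_jf_j=(1-P_j)\xi_j-e_j$, (S.3) gives
$$|P^\flat_jf_j|\le\min(1,\rho_*\hat\lambda_j)|\xi_j|+|e_j| .$$
By (S.4), $\|\hat K^sP^\flat(\hat K)\beta\|^2\le2\hat L_s(\hat\beta_P)+C\rho_*^\gamma/n$. Lemma S.4 then gives, for all such $P$ simultaneously,
$$\mathcal R\le\|K^sP^\flat(K)\beta\|^2+\sigma^2(3\rho_*)^\gamma/n\le C\hat L_s(\hat\beta_P)+C_1\rho_*^\gamma/n,$$
where $C_1$ does not depend on $\rho_*$.

Choose $\rho_*$ so that $C_1\rho_*^\gamma/n=\mathcal R/2$. If this value is below one, then $\mathcal R\le2C_1/n$ and there is nothing to prove. Otherwise the last display gives $\hat L_s(\hat\beta_P)\ge c\mathcal R$ when $\rho(P)\le\rho_*$. For $\rho_*<\rho(P)\le\bar\rho$ we use (S.9). This proves the lower bound whenever $\rho(P)\le\bar\rho$.

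*Step 3: the remaining iterates.* Suppose that $\hat\rho_m>\bar\rho$ for some $m$, and let $m_1$ be the first such index. By interlacing, the second zero of $\hat Q_{m_1}$, if there is one, is at least $1/\hat\rho_{m_1-1}\ge1/\bar\rho$. On $[0,1/\bar\rho]$, the polynomial $\hat Q_{m_1}$ is therefore either non-positive or at most $e^{-\bar\rho\lambda}$.

We have $|y_j|\ge|\xi_j|$ when $\xi_jf_j\ge0$. So Lemma S.2 and (S.8) give, for $m\ge m_1$,
$$\|\hat\beta_m\|^2\ge\|\hat\beta_{m_1}\|^2\ge c\sum_{j\in I_{\bar\rho}}y_j^2/\hat\lambda_j\ge cn^a .$$
Hence $\hat L_s(\hat\beta_m)\ge\hat\lambda_n^{2s}(\|\hat\beta_m\|-R)^2\ge c$ for large $n$. Since $\mathcal R\le C$, this completes the proof. ∎

**Proof of Theorem 2.** (i) Write $\mathcal R=\mathcal R_s^{\rm PCA}(\beta)$. Again it suffices to study $\hat L_s$. Let $\chi\in\Phi$ equal one on $[0,1]$, vanish on $[2,\infty)$, and be linear in between.

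For the upper bound, take a nearly optimal $\rho$ and keep the eigenvalues above $1/(2\rho)$. The squared bias is at most $\|\hat K^s\chi(2\rho\hat K)\beta\|^2$. By Lemma S.4, this is at most $C\{\bar B_s(\rho)+\rho^\gamma/n\}$. The noise term is bounded by (S.4).

For the lower bound, fix $\rho_*\ge1$. If $k<n$ and $\hat\lambda_{k+1}>2/\rho_*$, then $\hat L_s(\hat\beta_k^{\rm PCA})\ge\|\hat K^s\chi(\rho_*\hat K)\beta\|^2$. Lemma S.4 then gives
$$\mathcal R\le C\hat L_s(\hat\beta_k^{\rm PCA})+C_1\rho_*^\gamma/n .$$
Choose $\rho_*$ as in step 2 above. Since $\mathcal R\le C$, we have $\rho_*^{1/a}\le Cn$. Every other $k$ therefore satisfies $k+1\ge c\rho_*^{1/a}$. For these $k$, (S.8) gives
$$\hat L_s(\hat\beta_k^{\rm PCA})+1/n\ge c(k+1)^{a\gamma}/n\ge c\mathcal R .$$

(ii) By (S.2), $P\ge1/2$ on $[0,1/(2\rho)]$ whenever $\rho(P)\le\rho$. So $\bar B_s(2\rho)\le4B_s(\rho)$, which gives the first inequality. Taking $P(\lambda)=e^{-\lambda\rho\log n}$ gives $B_s(\rho\log n)\le\bar B_s(\rho)+Cn^{-2}$, which gives the second.

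(iii) Taking $\rho=1/\lambda_{\lceil\log n\rceil}$ gives $\mathcal R_s^{\rm PCA}\le C(\log n)^{a\gamma}/n$. By (ii), it remains to bound $\mathcal R_s^{\rm PLS}$ from below.

Let $k=\lfloor(\log n)/10\rfloor$ and $J=\{k,\dots,2k-1\}$. Suppose that $\rho(P)\le\epsilon k/\lambda_k$, where $\epsilon\le1/4$. Then $P$ has at most $2\epsilon k$ zeros in $(0,2\lambda_k]$. For each such zero $z$, delete from the original set $J$ the index $j_z$ of the nearest eigenvalue. The remaining set $J'$ has at least $k/2$ elements.

By the gap condition, $|1-\lambda_j/z|\ge c|j-j_z|/k$ for $j\in J'$. Hence $\sum_{j\in J'}\log|1-\lambda_j/z|\ge-Ck$. The other factors of $P$ have product at least $e^{-2\rho(P)\lambda_k}\ge e^{-2\epsilon k}$ at each $\lambda_j$, $j\in J$. The average of $\log|P(\lambda_j)|$ over $J'$ is thus at least $-C\epsilon k$, which exceeds $-k$ for small $\epsilon$. Therefore, for large $n$,
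$$\|K^sP(K)\beta\|^2\ge\lambda_{2k}^{2s}e^{-6k}\ge n^{-0.7}.$$
So each $\rho$ satisfies either $B_s(\rho)\ge n^{-0.7}$ or $\rho\ge\epsilon k/\lambda_k\asymp(\log n)^{a+1}$. The result follows. ∎

**Proof of Theorem 3.** In the rescaled units, the best PCA risk is
$$M=\min_k\Big\{k+\sum_{j>k}f_j^2\Big\}\le d .$$
We may assume that $M$ exceeds a large constant. Let $k_*=\lfloor M/2\rfloor$, so that $\sum_{j>k_*}f_j^2\ge M/2$. By the symmetry of $\xi$, with probability at least $1/2$ we have $\sum_{j>k_*}f_j^2\mathbf 1_{\xi_jf_j\le0}\ge M/4$. On this event, (S.1) gives
$$\|e^{(m)}\|^2\ge M/16\quad\text{for all }m\text{ with }h_m\le k_* . \tag{S.10}$$

Now fix $k>k_*$ and $m\le k$, and consider the event $h_m=k$. Put $\nu=1/(6A)$, $t=\nu/5$ and $\delta_0=\epsilon t/4$, with $\epsilon$ as in Lemma S.6. Let $S=\{j\le k:|f_j|\ge\delta_0\}$.

If $|S|>\nu k/2$, Lemma S.5 gives $\|e^{(m)}\|^2\ge ck$, except with probability $2e^{-ck}$.

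Suppose instead that $|S|\le\nu k/2$. Since $\Pr(|y_j|\le t)\le\nu/6$, at most $\nu k/4$ indices $j\le k$ have $|y_j|\le t$, except with probability $e^{-ck}$. By Lemma S.6(a), at least $\nu k$ indices $j\le k$ have $|1-\hat Q_m(\hat\lambda_j)|\ge\epsilon/2$. So at least $\nu k/4$ indices satisfy
$$|e_j^{(m)}|=|(1-\hat Q_m(\hat\lambda_j))y_j-f_j|\ge\epsilon t/2-\delta_0=\delta_0 .$$
Again $\|e^{(m)}\|^2\ge ck$.

Since $m\le h_m$, the total exceptional probability is at most $\sum_{k>k_*}2ke^{-ck}\le1/4$. Together with (S.10), this shows that $\min_m\|e^{(m)}\|^2\ge cM$ with probability at least $1/4$. Taking expectations gives the result. ∎

**Proof of Theorem 4.** We may take $n$ large. Work on the event of Lemma S.3, and let $d_0=\lfloor c_0n/2\rfloor$. By part (i) of that lemma, $\hat\lambda_j\asymp\vartheta^j$ for $j\le d_0$, and $\hat\lambda_{d_0}\ge\alpha_n$. So condition (b) of Lemma S.6 holds for all $k\le d_0$, with a fixed $A$. Also $M\le C\log n\le d_0$.

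Repeat the proof of Theorem 3 with $\min(h_m,d_0)$ in place of $h_m$. For $k=d_0$ the union bound runs over all $m\le n$, which adds only $2ne^{-cd_0}$. This proves the inequality for $\hat L_{1/2}$.

Lemma S.3(ii) transfers the lower bound for PLS to $L_{1/2}$. The best PCA index satisfies $k\le M\le d_0$. For $b=\hat\beta_k^{\rm PCA}$ we therefore have $\|b-\beta\|^2\le\hat L_{1/2}(b)/\alpha_n+\|\beta\|^2$. Lemma S.3(i) gives $L_{1/2}(b)\le3\hat L_{1/2}(b)+\alpha_n\|\beta\|^2$. Since $\alpha_n\le C/n$, the result follows. ∎

**Proof of Theorem 5.** (i) Let $M$ and $k_*$ be as in the proof of Theorem 3, with $M$ large. By the inequalities of Chebyshev, Markov and Kolmogorov, with probability at least $3/4$,
$$\sum_{j\le k_*/2}\xi_j^2\ge cM,\qquad\sum_{k_*/2<j\le k_*}\xi_j^2\mathbf 1_{\xi_jf_j\le0}\ge cM,\qquad\|\xi\|^2\le Cn,\qquad\max_h\sum_{j>h}\xi_jf_j\le C\|f\| .$$
Intersect this event with that of (S.10). We show that on the intersection, for every $m$,
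$$M^2\le C(n+\|f\|^2)(\|e^{(m)}\|^2+1). \tag{S.11}$$
Since $M\le n$, the bound (S.11) holds whenever $\|e^{(m)}\|^2\ge cM$. By (S.10), we may thus assume that $h_m>k_*$.

Write $Q=\hat Q_m$ and $e=e^{(m)}$. Let $\theta$ be the smallest zero of $Q$, and let $h$ be the number of eigenvalues that are at least $\theta$. If $h<k_*/2$, then $0\le Q_j\le1/2$ for $k_*/2<j\le k_*$. In that case (S.1) gives $\|e\|^2\ge cM$.

If $h\ge k_*/2$, we use the device of Nemirovskii (1986). Orthogonality to $Q/(\lambda-\theta)$ gives
$$\sum_{\hat\lambda_j\ne\theta}\frac{\hat\lambda_j}{\hat\lambda_j-\theta}\,Q_j^2y_j^2=0 .$$
For $\lambda<\theta$ we have $\lambda Q/(\theta-\lambda)\le\lambda/\theta\le1-Q$. Hence
$$\sum_{j\le h}(\xi_j-e_j)^2=\sum_{j\le h}Q_j^2y_j^2\le\sum_{j>h}Q_j(1-Q_j)y_j^2=\sum_{j>h}(\xi_j-e_j)(f_j+e_j).$$
Expanding both sides,
$$cM\le\sum_{j\le h}\xi_j^2\le\sum_{j>h}\xi_jf_j+(2\|\xi\|+\|f\|)\|e\| .$$
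This proves (S.11). The event has probability at least $1/4$, so taking expectations and returning to the original units gives (i).

(ii) Let the eigenvalues be $3$, with multiplicity $N$, followed by $2$ and $1$. In the rescaled units, take $f_j=0$ for $j\le N$ and $f_{N+1}=f_{N+2}=\sqrt n$. Then $M=N+2$.

Let $V=\sum_{j\le N}\xi_j^2$, and let $u_1,u_2$ be the data at the eigenvalues $1$ and $2$. A quadratic with $Q(0)=1$ satisfies $Q(3)=1-3Q(1)+3Q(2)$. Minimizing $Q(1)^2u_1^2+Q(2)^2u_2^2+Q(3)^2V$ shows that $Q=\hat Q_2$ satisfies
$$Q(3)=\frac1{1+9V(u_1^{-2}+u_2^{-2})},\qquad|Q(i)u_i|=\frac{3VQ(3)}{|u_i|},\quad i=1,2 .$$
If $u_1^2,u_2^2\ge n/4$, this gives
$$\|e^{(2)}\|^2\le2\xi_{N+1}^2+2\xi_{N+2}^2+CV^2/n .$$
The complementary event has probability at most $2e^{-n/8}$, and on it we use $\|e^{(0)}\|^2=2n$. Hence $\mathbf E_\varepsilon\min_m\|e^{(m)}\|^2\le C(1+N^2/n)\le CN^2/n$. Multiplying by $\sigma^2/n$ gives the claim. ∎
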